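\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\calN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\im}{Im}

\title[A short proof of H\"older continuity of the IDS]{A short proof of H\"older continuity of the integrated density of states for quasi-periodic Jacobi block matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han and Schlag showed that the integrated density of states of an analytic quasi-periodic Jacobi block matrix with Diophantine frequency is H\"older continuous with every exponent below $1/(2\kappa)$, near any energy at which the $d$-th Lyapunov exponent is positive. Here $\kappa$ is the acceleration. We give a short proof that needs no large deviation estimates, zero counts or Green's function expansions, and that covers all frequencies with $\log q_{j+1}=o(q_j)$. The main point is that a suitable imaginary shift of the phase, of size less than $\eps$, makes the Lyapunov exponent harmonic in the energy on a disk of radius $\eps^{2\kappa+o(1)}$.
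\end{abstract}

\maketitle

\section{Introduction}

Consider the operators on $\ell^2(\Z,\C^d)$ given by
\begin{equation}\label{eq:H}
(H_{\omega,\theta}\Phi)_n=B_{n+1}\Phi_{n+1}+B_n^{*}\Phi_{n-1}+V_n\Phi_n,
\qquad B_n=B(\theta+n\omega),\quad V_n=V(\theta+n\omega).
\end{equation}
The $d\times d$ matrix functions $B,V$ are holomorphic near $\T_\delta=\{z\in\C/\Z:|\im z|\le\delta\}$, the matrix $B$ is invertible there, and $V$ is Hermitian on $\T=\R/\Z$. The frequency $\omega$ is irrational, and its continued fraction denominators $q_j$ satisfy
\begin{equation}\label{eq:freq}
\lim_{j\to\infty}\frac{\log q_{j+1}}{q_j}=0.
\end{equation}
This includes every Diophantine frequency: if $\|k\omega\|_\T\ge a|k|^{-b}$ for all $k\ne0$, then $q_{j+1}\le q_j^b/a$.

A solution of $H_{\omega,\theta}\Phi=E\Phi$ is propagated by the transfer matrix:
\[
\binom{B_{n+1}\Phi_{n+1}}{\Phi_n}=M_E(\theta+n\omega)\binom{B_n\Phi_n}{\Phi_{n-1}},\qquad
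M_E(z)=\begin{pmatrix}(E-V(z))B(z)^{-1}&-B(\bar z)^*\\ B(z)^{-1}&0\end{pmatrix}.
\]
For $E\in\C$ and $|t|\le\delta$, let $L_1(E,t)\ge\dots\ge L_{2d}(E,t)$ be the Lyapunov exponents of the cocycle $(\omega,M_E(\cdot+it))$, and let $L^d=L_1+\dots+L_d$. For real $E$ put
\begin{equation}\label{eq:kappa}
\kappa^d(E)=\lim_{t\downarrow0}\frac{L^d(E,t)-L^d(E,0)}{2\pi t},\qquad \kappa(E)=\kappa^d(E)-w,
\end{equation}
where $w$ is the winding number of $\det B:\T\to\C\setminus\{0\}$. Thus $\kappa^d$ is the acceleration of \cite{Av,AJS}, and $\kappa=\kappa^d$ when $w=0$, for instance when $B$ is constant or real on $\T$. We always have $\kappa\ge0$, see \eqref{eq:jump}.

Let $H^{(n)}_{\theta}$ be the Dirichlet restriction of \eqref{eq:H} to the blocks $0,\dots,n-1$. The normalized eigenvalue counting measures of $H_\theta^{(n)}$ converge weakly to a probability measure $\nu$ that does not depend on $\theta$. Its distribution function $\calN$ is the integrated density of states (IDS). We prove the following theorem, which for Diophantine $\omega$ is due to Han and Schlag \cite[Theorem 1.1]{HS}.

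\begin{theorem}\label{thm:main}
Assume \eqref{eq:freq}, and let $E_0\in\R$ satisfy $L_d(E_0,0)>0$. Then $E_0$ has a neighborhood $I_{E_0}\subset\R$ with the following property. For every $0<\beta<1/(2\kappa(E_0))$ there is $\eta_\beta>0$ such that
\[
|\calN(E)-\calN(E')|\le|E-E'|^\beta\qquad\text{whenever } E,E'\in I_{E_0},\ |E-E'|\le\eta_\beta .
\]
Here $1/0=\infty$. In particular, $\calN$ is $\beta$-H\"older on all of $I_{E_0}$, and it is $\beta$-H\"older with constant $1$ on a smaller neighborhood of $E_0$.
\end{theorem}

\begin{remark}\label{rem:statement}
The wording differs from \cite{HS} in two respects. Both changes are forced by the examples of Ye and You \cite{YY}. For every $k\ge1$ and every Diophantine $\omega$, these are Schr\"odinger operators ($d=1$, $B=1$) with $L_1(E_0,0)>0$, $\kappa^1(E_0)=k$, and $\calN(E_0+\eta)-\calN(E_0-\eta)\asymp\eta^{1/(2k)}$.

(a) The range in \cite{HS} is written as $\beta<1/(2\kappa^d)$. Theorem~\ref{thm:main} gives this range if $w=0$ and a larger one if $w>0$. If $w<0$, the range $\beta<1/(2\kappa^d)$ is incorrect in general. Indeed, take $k=2$ and replace $B=1$ by $e^{-2\pi i\theta}$. This gauge transformation preserves $\calN$ and $\kappa$. It multiplies $M_E$ by $e^{2\pi i\theta}$ and so lowers $\kappa^1$ to $1$, although the exponent of $\calN$ at $E_0$ is still $1/4$.

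(b) The threshold $\eta_\beta$ is implicit in \cite{HS}, where the estimate proved is $\eta^{1/(2\kappa^d)-o(1)}$. A bound with constant $1$ on one neighborhood for all $\beta$ would pass to the endpoint $\beta=1/(2\kappa)$. Multiplying one of the above examples by a small constant shows that this is impossible.
\end{remark}

The study of the regularity of the IDS on a strip goes back to the log-H\"older bound of Craig and Simon \cite{CS}. For analytic Schr\"odinger operators with positive Lyapunov exponent and strongly Diophantine frequency, Goldstein and Schlag obtained H\"older continuity in \cite{GS1}. In \cite{GS2} they reached every exponent below $1/(2k)$ for trigonometric potentials of degree $k$. You \cite{You} conjectured that the acceleration determines the exponent. Han and Schlag confirmed this up to an arbitrarily small loss, first for $d=1$ and strongly Diophantine frequencies \cite{HS1}, and then for \eqref{eq:H} and all Diophantine frequencies \cite{HS}. Liouville frequencies are treated for $d=1$ in \cite{HS2}. At large coupling there are other approaches, by multi-scale analysis \cite{CSZ} and by Aubry duality \cite{LWYZ}. The exponent $1/(2\kappa)$ cannot be improved in general \cite{YY}. Like \cite{HS}, the present paper does not reach the endpoint.

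The proof in \cite{HS} rests on a large deviation theorem and a global zero count for periodic determinants. It continues with a local factorization of these determinants, bounds on their minors, and an expansion of the Green's function in three cases. We work only with norms of transfer matrices. Fix $p>2\kappa$ and an energy $E$, and let $\eps$ be small. There are three steps.
\begin{enumerate}
\item On some line $\im z=t$ with $0<t<\eps$, the transfer matrices of length $\asymp\log(1/\eps)$ fall short of their expected size by at most a factor $\eps^{2\kappa+o(1)}$, at \emph{every} point.
\item This lower bound survives a change of energy of size $\eps^p$, and it makes $L^d(\cdot,t)$ harmonic on the disk of radius $\eps^p$ about $E$.
\item By convexity in $t$, the function $L^d(\cdot,0)$ is within $O(\eps)$ of this harmonic function. Its Riesz measure is $d\cdot\nu$, so Jensen's formula shows that $\nu$ gives mass $O(\eps)$ to the disk of half the radius.
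\end{enumerate}

Several ideas are borrowed. The plan is a quantitative form of the proof by Avila, Jitomirskaya and Sadel that Lyapunov exponents are continuous \cite[Sections 2--4]{AJS}. They select horizontal lines on which the norms are large, deduce domination there, and return to $\T$ by convexity. Reading the acceleration as a Riesz mass comes from \cite{HS1}, and playing this mass against the shifts of a window of fixed length comes from \cite[Lemma 3.1]{HS}. Averages of shifts of subharmonic functions are central to \cite{BG,GS1}, and logarithmic sums along orbits to \cite{J}. Lemma~\ref{lem:AP} is a weak form of the avalanche principle of \cite{GS1}, and harmonicity in the presence of domination goes back to Ruelle \cite{Ru}. What we add is the lower bound in step (1), with the power $2\kappa$, and its use through steps (2) and (3).

Apart from textbook facts, the proof of Theorem~\ref{thm:main} quotes only the continuity and quantization theorems of \cite{AJS} and Furman's uniform upper bound \cite{Fu}. These hold for every irrational frequency, including those for which H\"older continuity fails \cite{ALSZ}.

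Section~\ref{sec:pre} collects the preliminaries. Section~\ref{sec:lower} carries out step (1), and Section~\ref{sec:holder} steps (2) and (3). For completeness, Section~\ref{sec:thouless} proves the classical Thouless formula in the form used here.

\section{Lyapunov exponents, Riesz measures, and the Thouless formula}\label{sec:pre}

We write $D(z,r)$ for the closed disk, $\T_r=\{z\in\C/\Z:|\im z|\le r\}$, and $\langle u\rangle_t=\int_\T u(x+it)\dd x$. Norms of matrices are operator norms. For a subharmonic function $u$ with Riesz measure $\mu=\frac1{2\pi}\Delta u$, Jensen's formula on a disk and on a cylinder reads
\begin{align}
\int_0^1u(z+re^{2\pi i\phi})\dd\phi-u(z)&=\int_0^r\mu(D(z,s))\,\frac{\mathrm ds}{s},\label{eq:J1}\\
\langle u\rangle_R+\langle u\rangle_{-R}-2\langle u\rangle_0&=2\pi\int_0^R\mu(\T_s)\dd s.\label{eq:J2}
\end{align}

\subsection{Lyapunov exponents and acceleration}
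The function $L^d(E,t)$ is convex in $t$ and subharmonic in $E$. By \cite[Theorem 1.5]{AJS}, the Lyapunov exponents of an analytic cocycle over an irrational rotation depend continuously on the cocycle. Hence each $L_j$ is continuous on $\C\times(-\delta,\delta)$. By \cite[Theorem 1.4]{AJS}, $l\kappa^d(E)\in\Z$ for some integer $1\le l\le 2d$.

For real $E$ we have $M_E(\bar z)^*\Omega M_E(z)=\Omega$ with $\Omega=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. Therefore $L_j(E,-t)=-L_{2d+1-j}(E,t)$, and
\[
L^d(E,t)-L^d(E,-t)=\langle\log|\det M_E|\rangle_t=\langle\log|\det B|\rangle_{-t}-\langle\log|\det B|\rangle_{t}=4\pi wt.
\]
Together with convexity, this gives
\begin{equation}\label{eq:jump}
2\kappa(E)=\inf_{0<t<\delta}\frac{L^d(E,t)+L^d(E,-t)-2L^d(E,0)}{2\pi t}\ge0 .
\end{equation}
So $\kappa$ is upper semicontinuous and takes values in a discrete set. We may thus fix a compact interval $I_{E_0}$, with $E_0$ in its interior, such that
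\begin{equation}\label{eq:I}
L_d(E,0)>0\quad\text{and}\quad\kappa(E)\le\kappa(E_0)\qquad\text{for all }E\in I_{E_0}.
\end{equation}

\subsection{Transfer matrices}
Set $g=L_d(E_0,0)>0$ and
\[
A(E,z)=e^{-L^d(E_0,0)}\ext{d}M_E(z),\qquad A_n(E,z)=A(E,z+(n-1)\omega)\cdots A(E,z),\qquad A_0=I.
\]
The top exponent of $A(E,\cdot+it)$ is $L(E,t):=L^d(E,t)-L^d(E_0,0)$. At $(E_0,0)$ the top exponent is $0$ and the second is $L_{d+1}-L_d=-2g$. Hence $\ext2A(E_0,\cdot)$ has top exponent $-2g$.

From now on all energies lie in $D(E_0,1)$. Let $K>0$ bound $\log\|A^{\pm1}\|$ on $D(E_0,1)\times\T_\delta$. The functions
\[
u_{n,E}(z)=\frac1n\log\|A_n(E,z)\|
\]
are continuous and subharmonic. They satisfy $|u_{n,E}|\le K$ and, by subadditivity,
\begin{equation}\label{eq:inf}
L(E,t)=\lim_{n\to\infty}\langle u_{n,E}\rangle_t=\inf_{n\ge1}\,\langle u_{n,E}\rangle_t .
\end{equation}
Since $L(E,\cdot)$ is convex and bounded by $K$ on $[-\delta,\delta]$,
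\begin{equation}\label{eq:lip}
|L(E,t)-L(E,0)|\le 2K|t|/\delta .
\end{equation}

\begin{lemma}\label{lem:upper}
Let $\sigma>0$ and $|t_0|<\delta$. There are $r>0$ and $C\ge1$ such that
\[
\|A_n(E,z)\|\le Ce^{n(L(E_0,t_0)+\sigma)}\qquad\text{for }n\ge0,\ |E-E_0|\le r,\ |\im z-t_0|\le r.
\]
The same holds for $\ext2A$, with its top exponent in place of $L$.
\end{lemma}

\begin{proof}
Furman's theorem \cite{Fu} states that, for a continuous invertible cocycle over an irrational rotation, $\frac1n\max_x\log\|A_n(x)\|$ converges to the top exponent. So for some $n_0$ the inequality $\|A_{n_0}\|<e^{n_0(L(E_0,t_0)+\sigma)}$ holds for $E=E_0$ and $\im z=t_0$. By compactness it persists for nearby $E$ and $\im z$. Now split $A_n$ into blocks of length $n_0$ and a bounded remainder.
\end{proof}

\subsection{The Riesz mass}
Let $\mu_{n,E}$ be the Riesz measure of $u_{n,E}$. The acceleration enters the estimates only through the next lemma.

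\begin{lemma}\label{lem:mass}
For every $m>2\kappa(E_0)$ there is $r_0\in(0,\delta)$ such that $\mu_{n,E}(\T_{r_0})\le m$ whenever $n\ge1/r_0$ and $|E-E_0|\le r_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:jump} there are $R\in(0,\delta)$ and $\sigma>0$ with $Q:=L(E_0,R)+L(E_0,-R)+4\sigma<2\pi mR$. Let $n$ be large and $E$ close to $E_0$. Lemma~\ref{lem:upper} gives $\langle u_{n,E}\rangle_{\pm R}\le L(E_0,\pm R)+\sigma$, while \eqref{eq:inf} and continuity give $\langle u_{n,E}\rangle_0\ge L(E,0)\ge-\sigma$. By \eqref{eq:J2}, $2\pi(R-r_0)\mu_{n,E}(\T_{r_0})\le Q$. For small $r_0$ we have $Q\le2\pi m(R-r_0)$.
\end{proof}

\subsection{The Thouless formula}
The following formula is classical, see \cite{CS,ChS}. A proof that allows complex $B$ and $V$ is given in Section~\ref{sec:thouless}.

\begin{lemma}\label{lem:thouless}
For all $E\in\C$,
\[
L^d(E,0)=d\int_\R\log|E-s|\dd\nu(s)-\langle\log|\det B|\rangle_0 .
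\]
In particular, the Riesz measure of $L(\cdot,0)$ is $d\cdot\nu$.
\end{lemma}

\section{Lower bounds on a horizontal line}\label{sec:lower}

We first bound the orbit averages of a subharmonic function from below, at every point of a well-chosen line. This is the only place where \eqref{eq:freq} is used.

\begin{lemma}\label{lem:orbit}
Given $K,m,r_0,\sigma>0$, there are $r,N_0>0$ with the following property. Let $u$ be continuous and subharmonic near $\T_{r_0}$, with $|u|\le K$ and Riesz mass $\mu(\T_{r_0})\le m$. Then for every $\eps\in(0,r]$ there is $t\in(0,\eps)$ such that
\[
\frac1N\sum_{k=0}^{N-1}u(x+it-k\omega)\ \ge\ \langle u\rangle_t-\sigma-\frac mN\log\frac1\eps
\qquad\text{for all }x\in\T,\ N\ge N_0 .
\]
\end{lemma}

\begin{proof}
Put $r=\min\{r_0/2,\,1/6,\,\sigma/(32m)\}$. For every $y\in\R$,
\[
\frac1\eps\int_0^\eps\log^+\frac r{|t-y|}\dd t\le\frac2\eps\int_0^{\eps/2}\log\frac rs\dd s=\log\frac{2er}\eps\le\log\frac1\eps .
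\]
By Fubini's theorem we can therefore choose $t\in(0,\eps)$ with
\begin{equation}\label{eq:t}
\int_{\T_{r_0}}\log^+\frac r{|t-\im\zeta|}\dd\mu(\zeta)\le m\log\frac1\eps .
\end{equation}

Write $z_k=x+it-k\omega$, and let $\bar u(z)$ be the area average of $u$ over $D(z,r)$. The functions $x\mapsto\bar u(x+it)$ are bounded by $K$ and have Lipschitz constant at most $2K/r$. They therefore lie in a fixed compact subset of $C(\T)$, on which Birkhoff averages converge uniformly. Since $\bar u\ge u$, we get
\begin{equation}\label{eq:smooth}
\frac1N\sum_{k=0}^{N-1}\bar u(z_k)\ge\langle u\rangle_t-\frac\sigma2
\end{equation}
for all $N$ beyond a threshold that depends only on $K,r,\sigma,\omega$.

It remains to compare $u$ with $\bar u$. By \eqref{eq:J1},
\begin{equation}\label{eq:diff}
\sum_{k=0}^{N-1}\big(\bar u(z_k)-u(z_k)\big)\le\int_{\T_{r_0}}\int_0^r n(\zeta,s)\,\frac{\mathrm ds}s\dd\mu(\zeta),
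\end{equation}
where $n(\zeta,s)$ counts the $k\in\{0,\dots,N-1\}$ with $z_k\in D(\zeta,s)$. Let $q\le N<q'$ be consecutive denominators of $\omega$, and recall that $\|k\omega\|_\T\ge1/(2q_j)$ for $0<k<q_j$. Thus all the $z_k$ are $1/(2q')$-separated, and any $q$ consecutive ones are $1/(2q)$-separated. Consequently
\[
n(\zeta,s)\le
\begin{cases}
0,& s<|t-\im\zeta|,\\
1,& s<1/(4q'),\\
\lceil N/q\rceil(1+4qs)\le 2N(1/q+4s),&\text{always}.
\end{cases}
\]
Splitting the inner integral in \eqref{eq:diff} at $s=1/(4q')$, we find
\[
\int_0^r n(\zeta,s)\,\frac{\mathrm ds}s\le\log^+\frac r{|t-\im\zeta|}+2N\Big(\frac{\log(4q')}q+4r\Big).
\]
By \eqref{eq:freq} and the choice of $r$, the last term is at most $N\sigma/(2m)$ for large $N$. So by \eqref{eq:t}, the right side of \eqref{eq:diff} is at most $m\log(1/\eps)+N\sigma/2$. Combine this with \eqref{eq:smooth}.
\end{proof}

If a product is nearly as large as Lemma~\ref{lem:upper} permits, then so is each of its subproducts. Applying this to all the long products that contain a given short one, we turn the averaged bound into a pointwise bound.

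\begin{lemma}\label{lem:lower}
Let $p_1>2\kappa(E_0)$ and $\lambda>0$. There is $r_1>0$ such that, whenever $|E-E_0|\le r_1$ and $0<\eps\le r_1$, some $t\in(0,\eps)$ satisfies
\[
\inf_{x\in\T}\|A_{2\ell}(E,x+it)\|\ge\eps^{p_1},\qquad\text{where }\ell=\lceil\lambda\log(1/\eps)\rceil .
\]
\end{lemma}

\begin{proof}
Choose $m>2\kappa(E_0)$, then an integer $J\ge3$, and then $\sigma>0$, so that
\[
p_0:=\frac{mJ}{J-2}+3\sigma J\lambda<p_1 .
\]
Put $n=J\ell$ and $N=n-2\ell=(J-2)\ell$. If $r_1$ is small, then $n$ and $N$ are large, and by Lemma~\ref{lem:mass} we may apply Lemma~\ref{lem:orbit} to $u_{n,E}$. Let $t$ be the height it provides, and let $z=x+it$. By \eqref{eq:inf} and continuity, $\langle u_{n,E}\rangle_t\ge L(E,t)\ge-\sigma$ for small $r_1$.

For $0\le k<N$ we have
\[
A_n(E,z-k\omega)=A_{N-k}(E,z+2\ell\omega)\,A_{2\ell}(E,z)\,A_k(E,z-k\omega).
\]
Bounding the two outer factors by Lemma~\ref{lem:upper}, with $t_0=0$, gives
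\[
\log\|A_{2\ell}(E,z)\|\ge n\,u_{n,E}(z-k\omega)-\sigma n-2\log C .
\]
Now average over $k$ and use Lemma~\ref{lem:orbit}:
\[
\log\|A_{2\ell}(E,z)\|\ge-3\sigma n-\frac{mn}N\log\frac1\eps-2\log C\ge-p_0\log\frac1\eps-3\sigma J-2\log C .
\]
Since $p_0<p_1$, the right side is at least $-p_1\log(1/\eps)$ for small $\eps$.
\end{proof}

\section{Harmonicity and H\"older continuity}\label{sec:holder}

The next lemma compares the norm of a long product with a single matrix coefficient. The advantage of a coefficient is that it is holomorphic in the energy.

\begin{lemma}\label{lem:AP}
Let $k\ge1$ and $0<\rho\le1$. Let $W_0,\dots,W_{k+1}$ be square matrices with $\|W_j\|\le1$ and $\|\ext2W_j\|\le\rho^2/4$. Suppose that there are unit vectors $a_j,b_j$ with $|b_j^*W_{j+1}W_ja_j|\ge\rho$ for $0\le j\le k$. Then
\[
\frac{\rho^2}4\,\|W_k\cdots W_1\|\le|b_k^*W_{k+1}W_k\cdots W_1W_0a_0|\le\|W_k\cdots W_1\| .
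\]
\end{lemma}

\begin{proof}
The upper bound is clear. Put $\phi_j=b_j^*W_{j+1}$, a row vector of norm at most $1$. For any vectors $v,v'$,
\[
\|(\phi_jv')v-(\phi_jv)v'\|\le\|v\wedge v'\| .
\]
Indeed, neither side changes if we subtract a multiple of $v$ from $v'$, and for $v'\perp v$ this is Bessel's inequality. Taking $v=W_jy$ and $v'=W_ja_j$, we obtain
\[
|\phi_jW_jy|\ge\rho\|W_jy\|-\frac{\rho^2}4\|y\|\qquad\text{for every vector }y .
\]
So if a matrix $X$, with any number of columns, satisfies $\|W_jX\|\ge\frac\rho2\|X\|$, then
\[
\|W_{j+1}W_jX\|\ge\|\phi_jW_jX\|\ge\frac\rho2\|W_jX\|.
\]
By induction on $j$,
\begin{equation}\label{eq:chain}
\|W_1X\|\ge\frac\rho2\|X\|\quad\Longrightarrow\quad\|\phi_kW_k\cdots W_1X\|\ge\frac\rho2\|W_k\cdots W_1X\| .
\end{equation}
Since $\|W_1\|\ge\rho$, we may take $X=I$, which gives $\|\phi_kW_k\cdots W_1\|\ge\frac\rho2\|W_k\cdots W_1\|$.

The reversed sequence $W_{k+1}^*,\dots,W_0^*$ also satisfies the hypotheses, with the roles of $a$ and $b$ exchanged. We may apply \eqref{eq:chain} to it with $X=\phi_k^*$, because $\|W_k^*\phi_k^*\|\ge\rho$. The result is $|\phi_kW_k\cdots W_1W_0a_0|\ge\frac\rho2\|\phi_kW_k\cdots W_1\|$. The two inequalities together prove the lemma.
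\end{proof}

\begin{lemma}\label{lem:harmonic}
Let $p>2\kappa(E_0)$. There is $r_2>0$ such that, whenever $|E-E_0|\le r_2$ and $0<\eps\le r_2$, there is $t\in(0,\eps)$ for which $L(\cdot,t)$ has the mean value property on every circle in $D(E,\eps^p)$.
\end{lemma}

\begin{proof}
Put $\lambda=3p/g$, and choose $p_1>2\kappa(E_0)$ and $\sigma>0$ with $p_1+2\sigma\lambda<p$. By Lemma~\ref{lem:upper} there are $r>0$ and $C\ge1$ such that
\[
\|A_n\|\le Ce^{\sigma n},\qquad\|\ext2A_n\|\le Ce^{-gn}\qquad\text{on }D(E_0,3r)\times\T_r,\ \text{for all }n\ge0.
\]
Let $r_2\le\min\{r,r_1\}$ be small, take $t$ and $\ell$ from Lemma~\ref{lem:lower}, and set
\[
\rho=\eps^p,\qquad W(E',x)=C^{-1}e^{-\sigma\ell}A_\ell(E',x+it),\qquad P(E',x)=W(E',x+\ell\omega)\,W(E',x).
\]
For $E'\in D(E_0,3r)$ we have $\|W\|\le1$ and $\|\ext2W\|\le e^{-g\ell}\le\rho^3\le\rho^2/4$. At $E'=E$, Lemma~\ref{lem:lower} gives, for every $x\in\T$,
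\[
\|P(E,x)\|\ge C^{-2}e^{-2\sigma\ell}\eps^{p_1}\ge C^{-2}e^{-2\sigma}\eps^{p_1+2\sigma\lambda}\ge(1+1/r)\rho ,
\]
provided $r_2$ is small. Since $\|P\|\le1$ on $D(E_0,3r)$ and $\rho\le r$, Cauchy's estimate gives $\|P(E',x)-P(E,x)\|\le\rho/r$ for $E'\in D(E,\rho)$. Choose unit vectors $a(x),b(x)$ with $|b(x)^*P(E,x)a(x)|=\|P(E,x)\|$. They do not depend on $E'$, and
\[
|b(x)^*P(E',x)\,a(x)|\ge\rho\qquad\text{for all }E'\in D(E,\rho),\ x\in\T .
\]

Fix $x$ and $k\ge1$, and let $x_j=x+(j-1)\ell\omega$. Apply Lemma~\ref{lem:AP} with $W_j=W(E',x_j)$, $a_j=a(x_j)$ and $b_j=b(x_j)$. The $W_j$ are invertible, so the holomorphic function
\[
f(E')=(Ce^{\sigma\ell})^k\,b_k^*W_{k+1}\cdots W_0a_0
\]
has no zeros in $D(E,\rho)$, and on this disk
\[
0\le\log\|A_{k\ell}(E',x+it)\|-\log|f(E')|\le\log(4/\rho^2).
\]
Since $\log|f|$ is harmonic, the mean of $u_{k\ell,E'}(x+it)$ as $E'$ runs over any circle in $D(E,\rho)$ differs from its value at the center by at most $\log(4/\rho^2)/(k\ell)$. Integrate in $x$ and let $k\to\infty$, using \eqref{eq:inf} and bounded convergence.
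\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $p$ with $2\kappa(E_0)<p<1/\beta$. Let $E,\eps,t$ be as in Lemma~\ref{lem:harmonic}, and let $\rho=\eps^p$. By Lemma~\ref{lem:thouless} and \eqref{eq:J1},
\[
d\,(\log2)\,\nu\big(D(E,\rho/2)\big)\le\int_0^1L(E+\rho e^{2\pi i\phi},0)\dd\phi-L(E,0).
\]
The right side vanishes if $L(\cdot,0)$ is replaced by $L(\cdot,t)$. By \eqref{eq:lip}, it is therefore at most $4K\eps/\delta$. Writing $\eta=\eps^p/2$, we have shown that
\begin{equation}\label{eq:final}
\nu([E-\eta,E+\eta])\le C'\eta^{1/p}
\end{equation}
for all real $E$ near $E_0$ and all small $\eta$, uniformly.

By \eqref{eq:I}, the same argument applies, with the same $p$, at every point of $I_{E_0}$ in place of $E_0$. By compactness, \eqref{eq:final} holds for all $E\in I_{E_0}$ and all $\eta$ below a common threshold, with a common constant $C'$. Finally $C'\eta^{1/p}\le\eta^\beta$ for small $\eta$, and we take $\eta=|E-E'|$.
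\end{proof}

\section{The Thouless formula: proof of Lemma~\ref{lem:thouless}}\label{sec:thouless}

Both sides of the formula are subharmonic in $E$, so it suffices to treat $\im E\ne0$. Fix $\theta\in\T$, and write
\[
M_{n,E}=M_E(\theta+(n-1)\omega)\cdots M_E(\theta)=\begin{pmatrix}P&Q\\R&T\end{pmatrix}
\]
in $d\times d$ blocks. The Schur complements $S_0=E-V_0$ and $S_j=E-V_j-B_j^*S_{j-1}^{-1}B_j$ satisfy $\det(E-H^{(j+1)}_\theta)=\det(S_0\cdots S_j)$, so by induction they are all invertible. A solution with $\Phi_{-1}=0$ obeys $B_{j+1}\Phi_{j+1}=S_j\Phi_j$. Hence $P=S_{n-1}B_{n-1}^{-1}\cdots S_0B_0^{-1}$, and
\begin{equation}\label{eq:detP}
\det P=\det(E-H^{(n)}_\theta)\prod_{j=0}^{n-1}(\det B_j)^{-1}.
\end{equation}

Put $Z=T-RP^{-1}Q$. For an arbitrary solution, the vectors $\xi=B_n\Phi_n$ and $\xi'=\Phi_{-1}$ can be prescribed freely, and
\[
B_0\Phi_0=P^{-1}\xi-P^{-1}Q\xi',\qquad\Phi_{n-1}=RP^{-1}\xi+Z\xi' .
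\]
On the other hand, $E-H^{(n)}_\theta$ maps $(\Phi_0,\dots,\Phi_{n-1})$ to $(B_0^*\xi',0,\dots,0,\xi)$, and its inverse has norm at most $1/|\im E|$. So $P^{-1}$, $P^{-1}Q$, $RP^{-1}$ and $Z$ are bounded uniformly in $n$ and $\theta$. Now use the factorization
\[
M_{n,E}=\begin{pmatrix}I&0\\RP^{-1}&I\end{pmatrix}\begin{pmatrix}P&0\\0&Z\end{pmatrix}\begin{pmatrix}I&P^{-1}Q\\0&I\end{pmatrix}
\]
together with $\|\ext{d-j}P\|\le|\det P|\,\|P^{-1}\|^j$. It follows that
\[
|\det P|\le\|\ext dM_{n,E}\|\le C_E|\det P| ,
\]
with $C_E$ independent of $n$ and $\theta$. Take logarithms, divide by $n$, integrate in $\theta$, and let $n\to\infty$. By \eqref{eq:detP} and the definition of $\nu$, this gives the formula. \qed

\begin{thebibliography}{LWYZ}

\bibitem[Av]{Av} A.~Avila, \emph{Global theory of one-frequency Schr\"odinger operators}, Acta Math. \textbf{215} (2015), 1--54.

\bibitem[AJS]{AJS} A.~Avila, S.~Jitomirskaya, C.~Sadel, \emph{Complex one-frequency cocycles}, J. Eur. Math. Soc. \textbf{16} (2014), 1915--1935; arXiv:1306.1605.

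\bibitem[ALSZ]{ALSZ} A.~Avila, Y.~Last, M.~Shamis, Q.~Zhou, \emph{On the abominable properties of the almost Mathieu operator with well-approximated frequencies}, Duke Math. J. \textbf{173} (2024), 603--672.

\bibitem[BG]{BG} J.~Bourgain, M.~Goldstein, \emph{On nonperturbative localization with quasi-periodic potential}, Ann. of Math. \textbf{152} (2000), 835--879.

\bibitem[CSZ]{CSZ} H.~Cao, Y.~Shi, Z.~Zhang, \emph{Anderson localization and H\"older continuity of the integrated density of states for analytic quasiperiodic Schr\"odinger operators}, arXiv:2603.07180.

\bibitem[ChS]{ChS} J.~Chapman, G.~Stolz, \emph{Localization for random block operators related to the XY spin chain}, Ann. Henri Poincar\'e \textbf{16} (2015), 405--435.

\bibitem[CS]{CS} W.~Craig, B.~Simon, \emph{Log H\"older continuity of the integrated density of states for stochastic Jacobi matrices}, Comm. Math. Phys. \textbf{90} (1983), 207--218.

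\bibitem[Fu]{Fu} A.~Furman, \emph{On the multiplicative ergodic theorem for uniquely ergodic systems}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{33} (1997), 797--815.

\bibitem[GS1]{GS1} M.~Goldstein, W.~Schlag, \emph{H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions}, Ann. of Math. \textbf{154} (2001), 155--203.

\bibitem[GS2]{GS2} M.~Goldstein, W.~Schlag, \emph{Fine properties of the integrated density of states and a quantitative separation property of the Dirichlet eigenvalues}, Geom. Funct. Anal. \textbf{18} (2008), 755--869.

\bibitem[HS]{HS} R.~Han, W.~Schlag, \emph{H\"older continuity of the integrated density of states for quasi-periodic Jacobi block matrices}, arXiv:2511.07607.

\bibitem[HS1]{HS1} R.~Han, W.~Schlag, \emph{Avila's acceleration via zeros of determinants, and applications to Schr\"odinger cocycles}, arXiv:2212.05988.

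\bibitem[HS2]{HS2} R.~Han, W.~Schlag, \emph{H\"older continuity of the integrated density of states for Liouville frequencies}, arXiv:2408.15962.

\bibitem[J]{J} S.~Jitomirskaya, \emph{Metal-insulator transition for the almost Mathieu operator}, Ann. of Math. \textbf{150} (1999), 1159--1175.

\bibitem[LWYZ]{LWYZ} X.~Li, Z.~Wang, J.~You, Q.~Zhou, \emph{Transfer operators, canonical center dynamics, and spectral applications for long-range operators}, arXiv:2606.29154.

\bibitem[Ru]{Ru} D.~Ruelle, \emph{Analyticity properties of the characteristic exponents of random matrix products}, Adv. Math. \textbf{32} (1979), 68--80.

\bibitem[YY]{YY} J.~Ye, J.~You, \emph{Sharpness of the acceleration-dependent H\"older exponent for the integrated density of states}, arXiv:2611.15014.

\bibitem[You]{You} J.~You, \emph{Quantitative almost reducibility and its applications}, Proceedings of the International Congress of Mathematicians, Rio de Janeiro, 2018.

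\end{thebibliography}

\end{document}
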